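\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\def\qed{{~~~\vrule height .75em width .4em depth .2em}}
\def\K{\mathbb K}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{\bf A Short Proof of Hartwig's Theorems on\\ Mutually Adjacent Leonard Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a nonzero finite-dimensional vector space over a field $\K$.
Two linear maps on $V$ form a {\it Leonard pair} if each has an eigenbasis
in which the other is irreducible tridiagonal. Such bases are called
{\it standard}. A basis is {\it split} if it makes one of the maps upper
bidiagonal and the other lower bidiagonal. Two Leonard pairs are
{\it adjacent} if the standard bases of each are split for the other.
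Hartwig proved the following in characteristic $0$.

\medskip\noindent
{\bf Theorem 1} {\it If $\dim V\geq 2$, a set of mutually adjacent Leonard
pairs on $V$ has at most three members.}

\medskip\noindent
{\bf Theorem 2} {\it All eigenvalue sequences and dual eigenvalue sequences
of three mutually adjacent Leonard pairs are arithmetic.}

\medskip\noindent
{\bf Theorem 3} {\it A Leonard pair with arithmetic eigenvalue and dual
eigenvalue sequences is one of three mutually adjacent Leonard pairs.}

\medskip\noindent
We prove all three from the definitions, over any field. Theorems 2 and 3
come from the two directions of one lemma about the eigenvectors of a
bidiagonal matrix. No classification theorem or representation theory is
needed.
\end{abstract}

\section{Leonard Pairs}

We fix a field $\K$ and a $\K$-vector space $V$ of dimension $d+1$. A
{\it map} is a linear transformation of $V$. Its matrix $M$ in a basis
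$u_0,\ldots,u_d$ has the coordinates of the image of $u_j$ in column $j$.
A tridiagonal matrix is {\it irreducible} if neither its subdiagonal nor its
superdiagonal contains a zero. An upper (resp.\ lower) bidiagonal matrix is
{\it irreducible} if its superdiagonal (resp.\ subdiagonal) contains no zero.

\begin{definition}\rm \cite{T1}
Let $A,A^*$ be maps. A basis is {\it $A$-standard} if it makes $A$ diagonal
and $A^*$ irreducible tridiagonal, and {\it $A^*$-standard} if it makes $A^*$
diagonal and $A$ irreducible tridiagonal. If bases of both kinds exist, then
$(A,A^*)$ is a {\it Leonard pair}, and these bases are {\it standard} for it.
The diagonal of $A$ in an $A$-standard basis is an {\it eigenvalue sequence}
of the pair. The diagonal of $A^*$ in an $A^*$-standard basis is a
{\it dual eigenvalue sequence}.
\end{definition}

\begin{definition}\rm \cite{H1}
A basis is {\it split} for a Leonard pair if it makes one member of the pair
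upper bidiagonal and the other lower bidiagonal. Two Leonard pairs on $V$ are
{\it adjacent} if every basis that is standard for one of them is split for
the other.
\end{definition}

A sequence $\theta_0,\ldots,\theta_d$ is {\it arithmetic} if
$\theta_i-\theta_{i-1}$ does not depend on $i$. When $d=0$, any two maps form
a Leonard pair and any two Leonard pairs are adjacent, so Theorems 2 and 3
are trivial. We assume $d\geq1$ from now on.

Theorems 1--3 are the main results of Hartwig \cite{H1}. He obtains Theorem 2
from the transition matrices of \cite{T2} and the eigenvalue recurrence of
\cite{ITT}, by showing that the sequences of adjacent pairs are arithmetic or
$q$-classical and then excluding the second case. He obtains Theorem 3 from
the classification of Leonard pairs and the irreducible
$\mathfrak{sl}_2$-modules; see also \cite{NT} for this connection. Two later
results come close to these theorems. Funk-Neubauer \cite[Theorem 4.1]{F2}
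shows that the eigenvalue sequences of a bidiagonal triad are arithmetic,
using his classification of bidiagonal pairs \cite[Theorem 5.1]{F1}. Hartwig
\cite[Theorem 1.8]{H2} extends irreducible modules for the Onsager algebra to
modules for the tetrahedron algebra.

In our proof, Lemma \ref{lem:key} takes the place of all this theory. The
four standard flags come from Terwilliger \cite{T2}, and the count that gives
Theorem 1 is Hartwig's. The facts about Leonard pairs in Sections 1--4 are
known, but the description of standard flags in Definition \ref{def:std} lets
us prove each in a few lines. Other borrowed ideas are credited where they
occur. No cited result is used in a proof.

If $(A,A^*)$ is a Leonard pair then so is $(A^*,A)$, and it has the same
standard and split bases. We use this symmetry freely.

\begin{lemma}\label{lem:basic}
Let $(A,A^*)$ be a Leonard pair with $A$-standard basis $a_0,\ldots,a_d$.
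\begin{enumerate}
\item The eigenvalues of $A$ are distinct. Hence each $A$-invariant subspace
is spanned by some of the $a_i$.
\item Only $0$ and $V$ are invariant under both $A$ and $A^*$.
\end{enumerate}
\end{lemma}

{\it Proof.} (i) If $v$ is the first vector of an $A^*$-standard basis, then
$v,Av,\ldots,A^dv$ are linearly independent. So the diagonalizable map $A$
has a minimal polynomial of degree $d+1$.

(ii) If such a subspace contains $a_j$, it contains $A^*a_j$, and so by (i)
it contains each $a_i$ with $|i-j|=1$. If it is nonzero, it therefore
contains every $a_i$. \qed

\section{Flags}

A {\it flag} $x$ is a chain of subspaces $x_0\subset\cdots\subset x_d=V$ with
$\dim x_i=i+1$. We put $x_{-1}=0$. A basis $u_0,\ldots,u_d$ {\it joins} the
flag $x$ to the flag $y$ if
$$x_i={\rm span}(u_0,\ldots,u_i),\qquad
y_i={\rm span}(u_d,\ldots,u_{d-i})\qquad(0\leq i\leq d).$$
In this case $x\neq y$, and the reversed basis joins $y$ to $x$. Also
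$\K u_i=x_i\cap y_{d-i}$, so $x$ and $y$ determine each $u_i$ up to a scalar.

\begin{definition}\rm
A map $X$ {\it preserves} a flag $x$ if $Xx_i\subseteq x_i$ for all $i$. It
{\it generates} $x$ if $x_i+Xx_i=x_{i+1}$ for $0\leq i<d$.
\end{definition}

No map can both preserve and generate the same flag.

\begin{lemma}\label{lem:table}
In a basis joining $x$ to $y$, the matrix of a map $X$ has one of the shapes
below if and only if $X$ satisfies the conditions heading that row and
column.
\begin{center}\rm
\begin{tabular}{c|cc}
 & preserves $y$ & generates $y$\\ \hline
preserves $x$ & diagonal & irreducible upper bidiagonal\\
generates $x$ & irreducible lower bidiagonal & irreducible tridiagonal
\end{tabular}
\end{center}
\end{lemma}

{\it Proof.} The map preserves $x$ exactly when all entries below the
diagonal vanish. It generates $x$ exactly when the subdiagonal entries are
nonzero and all entries below them vanish. Reversing the basis gives the
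corresponding statements for $y$ and the entries above the diagonal. \qed

\begin{definition}\label{def:std}\rm
Let $(A,A^*)$ be a Leonard pair. A flag is {\it $A$-standard} if $A$
preserves it and $A^*$ generates it. It is {\it $A^*$-standard} if $A^*$
preserves it and $A$ generates it. Flags of either kind are {\it standard}
for the pair.
\end{definition}

\begin{lemma}\label{lem:four}
A Leonard pair $(A,A^*)$ has exactly four standard flags, of which two are
$A$-standard and the other two are $A^*$-standard. A basis is $A$-standard
(resp.\ $A^*$-standard) if and only if it joins the two $A$-standard
(resp.\ $A^*$-standard) flags.
\end{lemma}

{\it Proof.} By Lemma \ref{lem:table}, a basis is $A$-standard exactly when
both flags that it joins are $A$-standard. Fix such a basis
$a_0,\ldots,a_d$, and let $z$ be any $A$-standard flag. By Lemma
\ref{lem:basic}(i), $z_0=\K a_j$ for some $j$, and $z_1$ is spanned by two of
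the $a_i$. Since $A^*a_j\in z_1$, we have $j=0$ or $j=d$. Since $A^*$
generates $z$, the line $z_0$ determines $z$. So $z$ is one of the two flags
joined by $a_0,\ldots,a_d$. The same argument applies to $A^*$. No flag is of
both kinds, because $A$ cannot both preserve and generate it. \qed

\medskip
In particular, the eigenvalue sequence and the dual eigenvalue sequence are
each unique up to reversal.

\section{Split Bases}

The next two lemmas describe the split decomposition of
\cite[Theorem 4.6]{ITT}. Godjali \cite{G} treats it in terms of Hessenberg
matrices, which is the viewpoint taken here.

\begin{lemma}\label{lem:split}
A basis is split for a Leonard pair $(A,A^*)$ if and only if one of the flags
that it joins is $A$-standard and the other is $A^*$-standard.
\end{lemma}

{\it Proof.} By Lemma \ref{lem:table}, we need only check that both
bidiagonal matrices given by a split basis $u_0,\ldots,u_d$ are irreducible.
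Say $A$ is upper bidiagonal and $A^*$ is lower bidiagonal. If the $(i-1,i)$
entry of $A$ is zero, then ${\rm span}(u_i,\ldots,u_d)$ is invariant under
both maps. If the $(i,i-1)$ entry of $A^*$ is zero, then so is
${\rm span}(u_0,\ldots,u_{i-1})$. Lemma \ref{lem:basic}(ii) excludes both
cases. \qed

\begin{lemma}\label{lem:join}
Let $(A,A^*)$ be a Leonard pair, $x$ an $A$-standard flag, and $y$ an
$A^*$-standard flag. Then some basis joins $x$ to $y$.
\end{lemma}

{\it Proof.} Let $A$ act on $x_i/x_{i-1}$ as the scalar $\theta_i$. Choose
$0\neq u_d\in y_0$, and set $u_{i-1}=(A-\theta_iI)u_i$ for $i=d,\ldots,1$.
Since $A$ generates $y$, the vectors $u_d,\ldots,u_{d-i}$ form a basis of
$y_i$ for each $i$. Since $(A-\theta_iI)x_i\subseteq x_{i-1}$, we have
$u_i\in x_i$ for each $i$. So $u_0,\ldots,u_i$ is a basis of $x_i$. \qed

\section{Adjacent Leonard Pairs}

The {\it pairing} of a Leonard pair $(A,A^*)$ is the partition of its four
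standard flags into two blocks: the $A$-standard flags and the $A^*$-standard
flags. The following criterion is due to Hartwig \cite[Lemma 4.5]{H1}.

\begin{lemma}\label{lem:adj}
Two Leonard pairs on $V$ are adjacent if and only if they have the same
standard flags and different pairings.
\end{lemma}

{\it Proof.} Call the pairs $(A,A^*)$ and $(B,B^*)$. By Lemmas
\ref{lem:four} and \ref{lem:split}, all standard bases of $(A,A^*)$ are split
for $(B,B^*)$ exactly when each block of the pairing of $(A,A^*)$ consists of
one $B$-standard flag and one $B^*$-standard flag. This is equivalent to the
stated condition, which is symmetric in the two pairs. \qed

\medskip
Theorem 1 follows at once.

\begin{theorem}
If $\dim V\geq2$, a set of mutually adjacent Leonard pairs on $V$ has at most
three members.
\end{theorem}

{\it Proof.} By Lemma \ref{lem:adj}, the members give different partitions of
the same four flags into blocks of size two. Only three such partitions
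exist. \qed

\section{Eigenvalue Sequences For Maps With A Common Flag}

Suppose that one map is bidiagonal in an eigenbasis of another. The next
lemma decides when the same holds with their roles exchanged.

\begin{lemma}\label{lem:key}
Let $a_0,\ldots,a_d$ be a basis joining $x$ to $y$, and let $b_0,\ldots,b_d$
be a basis joining $x$ to $z$. Let $X,Y$ be maps with $Xa_i=\theta_ia_i$ and
$Yb_i=\eta_ib_i$, where the $\theta_i$ are distinct and the $\eta_i$ are
distinct. Assume that $Y$ generates $y$. Then $X$ generates $z$ if and only
if
\begin{equation}\label{eq:key}
\frac{\theta_k-\theta_j}{\theta_k-\theta_{j-1}}
=\frac{\eta_{k-1}-\eta_{j-1}}{\eta_k-\eta_{j-1}}
\qquad(1\leq j<k\leq d).
\end{equation}
\end{lemma}

{\it Proof.} Both $X$ and $Y$ preserve $x$, and they act on $x_i/x_{i-1}$ as
$\theta_i$ and $\eta_i$ respectively. By Lemma \ref{lem:table}, we can
rescale the $a_i$ so that $Ya_i=\eta_ia_i+a_{i-1}$, where $a_{-1}=0$. Write
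$b_k=\sum_{j=0}^kc_{j,k}a_j$, and note that $c_{k,k}\neq0$. The coefficient
of $a_{j-1}$ in the equation $Yb_k=\eta_kb_k$ gives
\begin{equation}\label{eq:ratio}
c_{j,k}=(\eta_k-\eta_{j-1})\,c_{j-1,k}\qquad(1\leq j\leq k).
\end{equation}
In particular $c_{0,k},\ldots,c_{k,k}$ are all nonzero.

By Lemma \ref{lem:table} again, $X$ generates $z$ exactly when, for
$1\leq k\leq d$, the two vectors
$$(X-\theta_kI)b_k=\sum_{j=0}^{k-1}(\theta_j-\theta_k)\,c_{j,k}\,a_j,
\qquad\quad b_{k-1}=\sum_{j=0}^{k-1}c_{j,k-1}\,a_j$$
are nonzero multiples of each other. Every coefficient in these sums is
nonzero, so this happens exactly when the ratios of consecutive coefficients
agree. By (\ref{eq:ratio}), the ratios agree when
$$\frac{\theta_j-\theta_k}{\theta_{j-1}-\theta_k}\,(\eta_k-\eta_{j-1})
=\eta_{k-1}-\eta_{j-1}\qquad(1\leq j<k),$$
which is (\ref{eq:key}). \qed

\medskip
The case $j=k-1$ of (\ref{eq:key}) is equivalent to a relation found for
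adjacent Leonard pairs in \cite[Section 6]{H1} and for bidiagonal pairs in
\cite[Theorem 5.1]{F1}.

\section{Three Mutually Adjacent Leonard Pairs}

We deduce Theorem 2 from the necessity of (\ref{eq:key}). As in the proof of
\cite[Theorem 4.1]{F2}, we compare three maps two at a time.

\begin{theorem}
If $(A,A^*)$, $(B,B^*)$, $(C,C^*)$ are mutually adjacent Leonard pairs on
$V$, then all their eigenvalue sequences and dual eigenvalue sequences are
arithmetic.
\end{theorem}

{\it Proof.} By symmetry it is enough to treat an eigenvalue sequence
$\theta_0,\ldots,\theta_d$ of $(A,A^*)$. It comes from an $A$-standard basis,
which joins $x$ to $y$, say. By Lemma \ref{lem:adj}, the three pairs have the
same standard flags and different pairings. Exchanging $B$ with $B^*$ or $C$
with $C^*$ if needed, we can name the other two flags $z,w$ so that $x,z$ are
$B$-standard and $x,w$ are $C$-standard. Then
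$$A\mbox{ generates }z,w;\qquad B\mbox{ generates }y,w;\qquad
C\mbox{ generates }y,z.$$
Let $\eta_0,\ldots,\eta_d$ be the diagonal of $B$ in a basis joining $x$ to
$z$, and let $\zeta_0,\ldots,\zeta_d$ be the diagonal of $C$ in a basis
joining $x$ to $w$. By Lemmas \ref{lem:basic}(i) and \ref{lem:key}, any two
of the sequences $\theta,\eta,\zeta$ satisfy (\ref{eq:key}).

Fix $k$ with $2\leq k\leq d$. Put
$r(\theta)=(\theta_k-\theta_{k-1})/(\theta_k-\theta_{k-2})$, and define
$r(\eta)$ and $r(\zeta)$ likewise. Taking $j=k-1$ in (\ref{eq:key}) gives
$$r(\theta)+r(\eta)=1,\qquad r(\theta)+r(\zeta)=1,\qquad
r(\eta)+r(\zeta)=1.$$
Hence $2r(\theta)=1$, that is,
$\theta_k-\theta_{k-1}=\theta_{k-1}-\theta_{k-2}$. \qed

\section{Leonard Pairs With Arithmetic Sequences}

We deduce Theorem 3 from the sufficiency of (\ref{eq:key}). Up to an affine
change, the maps $T_{xy}$ in the proof are the actions of the tetrahedron
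algebra generators in \cite{H2}, but we use none of the relations of that
algebra.

\begin{theorem}
If a Leonard pair $(A,A^*)$ on $V$ has arithmetic eigenvalue and dual
eigenvalue sequences, then it is one of three mutually adjacent Leonard pairs
on $V$.
\end{theorem}

{\it Proof.} The eigenvalues of $A$ are distinct and form an arithmetic
sequence, so $0,1,\ldots,d$ are distinct in $\K$. Any two arithmetic
sequences with distinct terms satisfy (\ref{eq:key}), since both sides equal
$(k-j)/(k-j+1)$.

Let $x$ be either $A$-standard flag and $x'$ the other. Let $y$ be either
$A^*$-standard flag and $y'$ the other. By Lemma \ref{lem:join} there is a
basis $u_0,\ldots,u_d$ joining $x$ to $y$. Define the map $T_{xy}$ by
$T_{xy}u_i=iu_i$. We claim that
\begin{equation}\label{eq:claim}
T_{xy}\mbox{ preserves }x,y\mbox{ and generates }x',y'.
\end{equation}
It clearly preserves $x$ and $y$. Apply Lemma \ref{lem:key} with $X=T_{xy}$
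and $Y=A$, using $u_0,\ldots,u_d$ and an $A$-standard basis joining $x$ to
$x'$. Here $A$ generates $y$ and both sequences are arithmetic, so $T_{xy}$
generates $x'$. Now apply it with $X=T_{xy}$ and $Y=A^*$, using
$u_d,\ldots,u_0$ and an $A^*$-standard basis joining $y$ to $y'$. Here $A^*$
generates $x$ and both sequences are again arithmetic, so $T_{xy}$ generates
$y'$. This proves (\ref{eq:claim}) for all four choices of $x$ and $y$.

Fix one choice and set
$$(B,B^*)=(T_{xy},T_{x'y'}),\qquad (C,C^*)=(T_{xy'},T_{x'y}).$$
By (\ref{eq:claim}) and Lemma \ref{lem:table}, a basis joining $x$ to $y$ is
$B$-standard and a basis joining $x'$ to $y'$ is $B^*$-standard. So $(B,B^*)$
is a Leonard pair, and by Lemma \ref{lem:four} its pairing is
$\{x,y\},\{x',y'\}$. In the same way, $(C,C^*)$ is a Leonard pair with
pairing $\{x,y'\},\{x',y\}$. The pairing of $(A,A^*)$ is
$\{x,x'\},\{y,y'\}$. The three pairs are mutually adjacent by Lemma
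\ref{lem:adj}. \qed

\end{document}
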